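\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}{Question}
\newcommand{\sg}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Gioan's Theorem\\ for Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two simple drawings of a labeled graph have the same extended rotation system (ERS) if the same
pairs of edges cross and the edges leave every vertex and every crossing in the same cyclic order.
A triangle flip pushes one side of a triangular cell over the opposite crossing. Extending Gioan's
Theorem for complete graphs, Aichholzer, Chiu, Hoang, Hoffmann, Kyn\v{c}l, Maus, Vogtenhuber, and
Weinberger proved that triangle flips connect any two simple drawings of a complete multipartite
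graph that have the same ERS.

We give a short, self-contained proof of their theorem. Starting from the winding numbers of a
$4$-cycle, we show that whenever an edge crosses two others in different orders in the two drawings,
the three edges bound a triangle without vertices. These triangles can then be flipped one after
another. The proof uses no plane spanning tree, no Carath\'eodory-type theorem, no overlay of the
two drawings, and no enumeration of small drawings. It also lowers the bound on the number of flips
for graphs with $n$ vertices from $O(n^{16})$ to $O(n^{12})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Gioan's Theorem, the rotation system of a simple drawing of $K_n$ on the sphere determines the
drawing up to triangle flips, that is, up to pushing an edge across a triangular cell that it forms
with two other edges. The theorem is an analogue of Ringel's theorem on
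pseudolines~\cite{ringel}. It was announced by Gioan~\cite{gioan05}, and complete proofs are due to
Arroyo, McQuillan, Richter, and Salazar~\cite{amrs}, to Schaefer~\cite{schaefer}, and to
Gioan~\cite{gioan22}.

For other graphs, one has to record the rotations at the crossings as well as those at the vertices.
Together they form the extended rotation system (ERS), which triangle flips preserve. Aichholzer et
al.\ showed that for complete multipartite graphs there is no further invariant.

\begin{theorem}[Aichholzer et al.~\cite{source}]\label{thm:main}
If two simple drawings $D_1$ and $D_2$ of a complete multipartite graph on the sphere have the same
ERS, then $D_1$ can be turned into $D_2$ by triangle flips.
\end{theorem}

The two proofs in~\cite{source} are the only ones we know of. Both superimpose the two drawings of
an edge and remove the lenses between them. The first combines four ingredients: the existence of
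plane spanning trees in simple drawings of $K_{m,n}$~\cite{stars}, a case analysis of drawings with
five and six vertices, the bigon criterion~\cite{hs85}, and Schaefer's detour lemma~\cite{schaefer}.
The second is algorithmic and considerably longer. It rests on a Carath\'eodory-type theorem and on
separate case analyses for lenses and for triangles.

We prove Theorem~\ref{thm:main} without any of these ingredients, by comparing only the orders of the
crossings along the edges. The key observation concerns a curve that follows one edge up to a
crossing and turns there onto the other edge: the ERS determines the signed number of crossings of
this curve with every third edge. It follows in a few lines that every disagreement between the
crossing orders comes from three pairwise crossing edges, and that these edges bound a triangle
without vertices. An innermost-triangle argument then removes the disagreements one by one. Apart from
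elementary plane topology, we use only the standard fact that a connected plane graph is determined
by its rotations.

\paragraph{Number of triangle flips.}
For graphs with $n$ vertices, the second proof in~\cite{source} uses $O(n^{16})$ flips, and some pairs
of drawings require $\Omega(n^6)$. Our proof gives a better upper bound at no extra cost.

\begin{theorem}\label{thm:bound}
If the graph in Theorem~\ref{thm:main} has $n$ vertices, then $O(n^{12})$ triangle flips suffice, and
they can be found in polynomial time.
\end{theorem}

\paragraph{Related work.}
Several steps of our proof have predecessors. Correcting the drawing edge by edge, and clearing a
triangle by moving only edges that have not been treated yet, is the strategy of
Gioan~\cite{gioan05,gioan22} and of Arroyo et al.~\cite{amrs}, and also of the second proof
in~\cite{source}. The emptiness of the relevant triangles (our Lemma~\ref{lem:empty}) is central to
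these proofs; see~\cite[Lemma~14]{source} for complete bipartite graphs. Our
Lemma~\ref{lem:inverted} contains~\cite[Lemma~6]{source}, which says that two non-crossing edges are
crossed in a determined order. That the ERS locates a vertex relative to a $4$-cycle is part
of~\cite[Lemma~16]{source}; we reprove it with winding numbers. Lemmas~\ref{lem:descent}
and~\ref{lem:clear} are variants of standard arguments for arrangements of
curves~\cite{amrs,hs94,sh}. What is new, to our knowledge, is the invariant of Lemma~\ref{lem:bent},
the derivation of Lemmas~\ref{lem:inverted} and~\ref{lem:empty} from it, and the observation that
these two lemmas make lenses unnecessary. Other relations between the ERS and the crossing orders of
complete multipartite graphs are studied in~\cite{iso}.

\paragraph{Outline.}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:orders} describes how two drawings with
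the same ERS can differ, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. We count the
flips in Section~\ref{sec:count} and close with a remark on general graphs in
Section~\ref{sec:conclusion}.

\section{Definitions and preliminaries}\label{sec:def}

A graph is \emph{complete multipartite} if its vertices are partitioned into classes so that two
vertices are adjacent exactly when their classes differ. The endpoints of an edge lie in different
classes, and therefore
\begin{equation}\label{eq:dom}
\text{every vertex is adjacent to at least one endpoint of every edge.}\tag{$*$}
\end{equation}
Theorem~\ref{thm:main} is trivial if there are no edges. So we assume that there is an edge, which
makes the graph connected.

\paragraph{Simple drawings.}
All graphs are labeled and drawn on the oriented sphere. In a \emph{simple drawing}, the edges are
simple curves with no vertex in their interior, two edges share at most one point (a common endpoint
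or a proper crossing), and no three edges pass through one crossing. The \emph{cells} are the
components of the complement of the drawing.

\paragraph{Extended rotation systems.}
The \emph{rotation} at a vertex or crossing is the clockwise cyclic order of the edge pieces that
leave it, each named after the vertex it leads to. The \emph{ERS} consists of all these rotations. For
oriented curves $\alpha$ and $\beta$, let $\sg{\alpha}{\beta}=-\sg{\beta}{\alpha}$ be the number of
times $\alpha$ crosses $\beta$ from right to left, minus the number of times it crosses from left to
right. Meetings at vertices are not counted. For any two oriented edges $e$ and $f$, the ERS
determines $\sg ef\in\{-1,0,1\}$.

\paragraph{Strong isomorphism.}
As in~\cite{source}, we identify drawings that are \emph{strongly isomorphic}, meaning that an
orientation-preserving homeomorphism of the sphere maps one to the other, respecting the labels. Two
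simple drawings of a connected graph are strongly isomorphic if they have the same ERS and the same
order of crossings along every edge~\cite{kyncl}. Indeed, turning the crossings into vertices gives
two embeddings of one connected graph with the same rotations.

\paragraph{Crossing triangles and triangle flips.}
If three edges cross pairwise, then their arcs between the three crossings form a simple closed curve.
Suppose that this curve turns the same way, say left, at all three crossings. Then the open disk
$\Delta$ on its left is the \emph{crossing triangle spanned} by the edges. The three arcs are its
\emph{sides}, and the three crossings are its \emph{corners}. The remaining parts of the three edges,
including their endpoints, lie outside $\Delta$. We call $\Delta$ an \emph{empty triangle} if it
contains no vertex.

An edge that meets an empty triangle $\Delta$ is a \emph{chord} of $\Delta$. A chord crosses the
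boundary $\partial\Delta$ an even number of times and each side at most once. So it crosses exactly
two sides, and it \emph{cuts off} a smaller empty triangle at their common corner. An empty triangle
without chords is a cell. A \emph{triangle flip} of such a cell moves one side, of our choice, just
past the opposite corner. This exchanges two consecutive crossings on each of the three edges, and it
changes neither the ERS nor the relative order of any other two crossings on an edge.

\paragraph{Reversed crossings.}
In two drawings $D$ and $D'$ with the same ERS, we identify crossings that belong to the same pair of
edges. Two crossings on a common edge are \emph{reversed} if they appear along it in opposite orders in
$D$ and $D'$. Three pairwise crossing edges form an \emph{inverted triple} if on each of them the
crossings with the other two are reversed. If crossings $r,s,t$ appear in this order along an edge in
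$D$, then by transitivity
\begin{equation}\label{eq:trans}
\text{$r,t$ are reversed if both $r,s$ and $s,t$ are, and not reversed if neither pair is.}\tag{$**$}
\end{equation}

\section{The ERS determines crossing orders up to empty triangles}\label{sec:orders}

In this section, $D$ and $D'$ are simple drawings of a complete multipartite graph with the same ERS.
We call something \emph{determined} if it is the same in $D$ and $D'$.

\begin{lemma}\label{lem:bent}
Let $e$ and $f$ be oriented edges that cross at $x$. Let $P$ be the curve that follows $f$ from its
tail to $x$ and then $e$ from $x$ to its head. Then $\sg gP$ is determined for every oriented edge
$g\notin\{e,f\}$.
\end{lemma}

\begin{proof}
Changing the orientation of $e$ or $f$ changes $\sg gP$ by $-\sg ge$ or $-\sg gf$, respectively. These
numbers are determined, so we may orient $e$ and $f$ as we like. Write $e=wv$ and $f=ab$. We may assume
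that $va$ and $bw$ are edges: if $v,a$ or $b,w$ lie in one class, exchange the names $a$ and $b$.
Orient the $4$-cycle $Q=abwv$ in this order. Then $P$ runs from $a$ via $x$ to $v$, and together with
$va$ it forms a simple closed curve $T$; see Figure~\ref{fig}\,(left).

The arcs $xb$ and $xw$ leave $T$ on the same side and do not meet it again, so $b$ and $w$ lie on the
same side of $T$. The edge $bw$ can cross $T$ only on $va$, hence at most once, and hence not at all.
Thus $Q$ is a figure eight with the single crossing $x$. It has three cells, one of which is bounded by
$T$. Its two drawings are strongly isomorphic, so we can identify their cells.

Label the cells of $Q$ by winding numbers, so that the label grows by one whenever we cross $Q$ from
right to left. The four quadrants at $x$ receive labels $k-1,k,k+1,k$. Hence the three cells have three
different labels, which we normalize to $-1,0,1$.

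Let $u$ be a vertex not on $Q$. By~\eqref{eq:dom}, there is an edge $h$ from $v$ or $w$ to $u$. The
rotation at its first vertex determines the cell in which $h$ starts. Along $h$ the label changes by
$\sg hQ$, which is determined because $Q$ consists of whole edges. So the cell that contains $u$ is
determined.

Now let $g$ be an edge not on $Q$. The cells in which $g$ starts and ends are determined: by the
rotation at an endpoint on $Q$, and by the previous paragraph at any other endpoint. As $T$ bounds one
of the cells, $\sg gT$ is determined, and so is $\sg gP=\sg gT-\sg g{va}$. Finally, the edges $va$ and
$bw$ do not cross $P$ in either drawing.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1]
\begin{scope}
  \coordinate (a) at (-1.7,-1); \coordinate (b) at (1.7,1);
  \coordinate (w) at (1.7,-1);  \coordinate (v) at (-1.7,1);
  \fill[black!10] (a)--(0,0)--(v)--cycle;
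  \draw (a)--(b)--(w)--(v)--cycle;
  \draw[line width=1.6pt] (a)--(0,0)--(v);
  \draw[->] (-1.7,1)--(-1.7,-0.1); \draw[->] (1.7,1)--(1.7,-0.1);
  \foreach \p in {a,b,v,w} \fill (\p) circle (2pt);
  \node[left] at (a) {$a$}; \node[right] at (b) {$b$};
  \node[right] at (w) {$w$}; \node[left] at (v) {$v$};
  \node[below] at (0,-0.05) {$x$};
  \node at (-1.1,0) {$1$}; \node at (1.1,0) {$-1$}; \node at (0,0.9) {$0$};
  \node at (-0.85,0.78) {$e$}; \node at (-0.85,-0.8) {$f$};
\end{scope}
\begin{scope}[shift={(4.4,-0.4)}]
  \fill[black!10] (0,0)--(3,0)--(1.5,1.5)--cycle;
  \draw (-0.7,0)--(4.2,0) node[right] {$f$};
  \draw (-0.4,-0.4)--(1.85,1.85) node[right] {$e$};
  \draw (4.1,-1.1)--(1.15,1.85) node[left] {$g$};
  \draw[line width=1.2pt,rounded corners=8pt]
       (1.5,0.55)--(1.5,-0.7)--(4.4,-0.7) node[right] {$h$};
  \fill (1.5,0.55) circle (2pt); \node[above] at (1.5,0.58) {$u$};
  \node[above left] at (0.05,0) {$x$}; \node[right] at (1.58,1.5) {$y$};
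  \node[above right] at (2.95,0) {$z$}; \node[below left] at (1.5,0) {$p$};
  \node[below left] at (3.75,-0.7) {$q$}; \node at (0.85,0.3) {$\Delta$};
\end{scope}
\end{tikzpicture}
\caption{Left: the cycle $Q$ with its winding numbers and the curve $P$ (bold). Right: the situation
excluded in Lemma~\ref{lem:empty}; the edge $h$ continues to an endpoint of $e$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:inverted}
If the crossings of an edge $e$ with edges $f$ and $g$ are reversed, then $e,f,g$ form an inverted
triple and span a crossing triangle in $D$.
\end{lemma}

\begin{proof}
Let $x=e\cap f$ and $y=e\cap g$. Orient $e$ so that $x$ precedes $y$ in $D$, orient $f$ and $g$
arbitrarily, and let $P$ be as in Lemma~\ref{lem:bent}. Then $y$ lies on $P$ in $D$ but not in $D'$.
Since $\sg gP$ is determined, $g$ must cross $f$, at a point $z$ that lies on $P$ in exactly one of the
drawings. So $x$ and $z$ are reversed on $f$. By exchanging the roles of $f$ and $g$, we see that $y$
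and $z$ are reversed on $g$. Hence the triple is inverted.

Now orient $g$ from $y$ to $z$ and $f$ from $z$ to $x$ in $D$. With these orientations, both $y$ and $z$
lie on $P$ in $D$, and neither does in $D'$. Lemma~\ref{lem:bent} gives $\sg ge+\sg gf=0$, that is,
$\sg ge=\sg fg$. This says that the closed curve $xyz$ in $D$ turns the same way at $y$ and at $z$. The
three edges of an inverted triple play symmetric roles, so the curve also turns this way at $x$.
\end{proof}

\begin{lemma}\label{lem:empty}
The crossing triangle spanned in $D$ by an inverted triple is empty.
\end{lemma}

\begin{proof}
Let $\Delta$ be spanned by the inverted triple $e,f,g$, with corners $x=e\cap f$, $y=e\cap g$, and
$z=f\cap g$. Suppose that $\Delta$ contains a vertex $u$. By~\eqref{eq:dom}, an edge $h$ joins $u$ to
an endpoint of $e$. It crosses $\partial\Delta$ an odd number of times and does not cross $e$. So it
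crosses $\partial\Delta$ exactly once, say at a point $p$ of $f$ between $x$ and $z$; see
Figure~\ref{fig}\,(right).

As $e$ and $h$ do not cross, $x,p$ are not reversed, by Lemma~\ref{lem:inverted}. But $x,z$ are
reversed, so $p,z$ are reversed by~\eqref{eq:trans}. By Lemma~\ref{lem:inverted}, the edges $f,g,h$ form
an inverted triple and span a crossing triangle. Its third corner $q=g\cap h$ is not on
$\partial\Delta$, and so it lies outside $\Delta$, like the rest of $g$.

Therefore the arc $pq$ of $h$ lies outside $\Delta$, and it leaves $f$ on the side facing away from
$\Delta$. The arc $zq$ of $g$ leaves $f$ on the same side, because $pqz$ is a crossing triangle. The arc
$zy$ of $g$ leaves $f$ on the other side. Hence $z$ lies between $y$ and $q$ on $g$. Both $y,z$ and
$z,q$ are reversed, so $y,q$ are reversed by~\eqref{eq:trans}. Now Lemma~\ref{lem:inverted} implies that
$e$ and $h$ cross, a contradiction.
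\end{proof}

\section{Gioan's Theorem for complete multipartite graphs}\label{sec:main}

We need two lemmas that hold in every simple drawing. Call an empty triangle \emph{$e$-based} if it has
a side on the edge $e$ and all its chords cross this side. In particular, an empty triangle with a side
on $e$ is $e$-based if one of its other two sides is uncrossed.

\begin{lemma}\label{lem:descent}
If an $e$-based triangle is not a cell, then one of its chords cuts off a smaller $e$-based triangle.
Consequently, every $e$-based triangle contains an $e$-based triangle that is a cell.
\end{lemma}

\begin{proof}
Some side $s$ not on $e$ is crossed by a chord. Take the chord that crosses $s$ closest to $e$. It also
crosses the side on $e$, and the triangle that it cuts off has an uncrossed side on $s$. For the second
statement, repeat this step; there are only finitely many triangles.
\end{proof}

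\begin{lemma}\label{lem:clear}
In a simple drawing with $m$ edges, every empty triangle $\Delta$ can be turned into a cell by at most
$m\binom m2$ triangle flips, each of which moves a chord of $\Delta$.
\end{lemma}

\begin{proof}
It suffices to remove one chord with at most $\binom m2$ flips that move only this chord. Let $f$ and $g$
be edges whose sides of $\Delta$ are crossed by a common chord. Among all such chords, let $h$ be the one
that crosses $f$ closest to the corner $f\cap g$, and let $\Delta_h$ be the triangle that it cuts off. No
edge crosses both sides of $\Delta_h$ on $f$ and $g$, so $\Delta_h$ is $h$-based.

By Lemma~\ref{lem:descent}, $\Delta_h$ contains a triangular cell with a side on $h$. Flip this cell by
moving $h$ past the opposite corner $c$. If the cell was $\Delta_h$ itself, then $h$ has left $\Delta$.
Otherwise $\Delta_h$ has shrunk, and its closure no longer contains $c$. It is still $h$-based, because
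its sides on $f$ and $g$ have not grown, so we can repeat the step. Each crossing of two other edges
serves as $c$ at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We modify a drawing $D$, initially $D_1$, and compare it with $D':=D_2$. Flips preserve the ERS, so
Lemmas~\ref{lem:inverted} and~\ref{lem:empty} apply at all times. If there is no inverted triple, then
all crossing orders agree by Lemma~\ref{lem:inverted}, and $D$ is strongly isomorphic to $D_2$.

Otherwise, fix a numbering $e_1,\dots,e_m$ of the edges, once and for all. Let $i$ be minimal such that
$E_i:=\{e_1,\dots,e_i\}$ contains an inverted triple, and put $e:=e_i$. Every inverted triple in $E_i$
contains $e$. Let $H$ be the subdrawing of $D$ formed by all vertices and the edges of $E_i$. We claim
that \emph{some inverted triple in $E_i$ spans a cell of $H$}.

Take an edge $f\neq e$ of an inverted triple in $E_i$. Its crossings with $E_i$ are ordered differently
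in $D$ and $D'$, so two of them that are consecutive in $H$ are reversed. They belong to an inverted
triple $e,f,g$ in $E_i$, which spans an empty triangle $\Delta$. The side of $\Delta$ on $f$ is uncrossed
in $H$, so $\Delta$ is $e$-based in $H$.

If $\Delta$ is not a cell of $H$, then by Lemma~\ref{lem:descent} a chord $h\in E_i$ cuts off a smaller
triangle that is $e$-based in $H$. After exchanging $f$ and $g$ if necessary, it is spanned by $e,f,h$.
Along $f$, the crossing with $h$ lies between those with $e$ and $g$. The crossings with $e$ and $g$ are
reversed. Those with $h$ and $g$ are not, since $f,g,h\in E_{i-1}$. By~\eqref{eq:trans}, the crossings
with $e$ and $h$ are reversed, and so $e,f,h$ is again an inverted triple. We replace $\Delta$ by the
smaller triangle and repeat this step until $\Delta$ is a cell of $H$. This proves the claim.

No chord of this cell $\Delta$ in the full drawing $D$ belongs to $E_i$. By Lemma~\ref{lem:clear}, we can
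turn $\Delta$ into a cell of $D$ without changing $H$. Then we flip $\Delta$. Its triple is no longer
inverted, and no other triple in $E_i$ is affected. So one such \emph{round} decreases the number of
inverted triples in $E_i$ and creates none in $E_{i-1}$. After finitely many rounds $i$ increases, and
eventually no inverted triple is left.
\end{proof}

\section{Counting the triangle flips}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
At most $\binom{i-1}{2}$ triples in $E_i$ contain $e_i$, so there are at most
$\sum_{i=1}^m\binom{i-1}{2}=\binom m3$ rounds. Each takes at most $m\binom m2+1$ flips by
Lemma~\ref{lem:clear}. The total is $O(m^6)=O(n^{12})$. The inverted triples, the chords of a triangle,
and the chord closest to a corner can all be read off from the lists of crossings along the edges, and a
flip makes three transpositions in these lists. Every step of Lemma~\ref{lem:descent} decreases the number
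of chords. Hence the procedure runs in polynomial time.
\end{proof}

\section{Conclusion \& open questions}\label{sec:conclusion}

The multipartite structure enters the proof only through Lemmas~\ref{lem:inverted} and~\ref{lem:empty}.
This yields a criterion for an arbitrary connected graph: two simple drawings $D$ and $D'$ with the same
ERS are connected by triangle flips if and only if every reversed pair of crossings belongs to an inverted
triple that spans an empty triangle in $D$. To see this, note that a flip in $D$ preserves the condition.
The flipped triple switches between being inverted and having no reversed pair. Every other triple keeps
its crossing orders, and it also keeps or lacks an empty triangle as before, because the flip takes place
in a disk without vertices. The condition holds for $D=D'$, so it is necessary, and
Section~\ref{sec:main} shows that it is sufficient.

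Our $\binom m3=O(n^6)$ rounds match the lower bound of $\Omega(n^6)$ flips from~\cite{source}. The whole
remaining gap comes from the flips that clear triangles. This suggests the following form of the question
in~\cite{source} about the worst-case flip distance.

\begin{quest}
Do $O(n^6)$ triangle flips always suffice in Theorem~\ref{thm:main}?
\end{quest}

\end{document}
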